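# Tripods, necklaces, and the Rivest–Vuillemin conjecture for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For infinitely many $n$, we construct a non-evasive property of simple undirected graphs on $n$ vertices that holds for the empty graph and fails for the complete graph. This disproves the Rivest–Vuillemin conjecture for graph properties. Our main tool is a way to transport the failures of a decision tree along families of isomorphism classes until they cancel.

---

**Evasiveness** is among the oldest notions of query complexity. A property of graphs on $n$ vertices is *evasive* if every algorithm that decides it by adjacency queries must, on some input, query all $\binom n2$ pairs. Karp's conjecture asserts that all nontrivial monotone properties are evasive. Kahn, Saks and Sturtevant [8] proved it when $n$ is a prime power. It is open in general, see [12].

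Some hypothesis is needed, as the non-evasive properties of Best, van Emde Boas and Lenstra [2], Milner and Welsh [9] and Adamaszek [1] show. In 1976, Rivest and Vuillemin [10] proposed a weaker hypothesis than monotonicity. They conjectured that a Boolean function with a transitive symmetry group is evasive whenever $f(0,\dots,0)\ne f(1,\dots,1)$, and proved this when the number of variables is a prime power. Illies [7] found a counterexample with twelve variables, cf. [3], but it is not a graph property. For graph properties the conjecture has, to our knowledge, remained open. We show that it fails there too.

**Theorem A.** *For infinitely many $n$ there is a non-evasive property of simple undirected graphs on $n$ vertices that holds for the empty graph and fails for the complete graph.*

The property differs very little from disconnectedness.

**Theorem B** (Section 3). *Let $n=2pq$ be sufficiently large, where $p,q\ge n^{1/3}$ are odd and coprime and $3\mid pq$. There are $O(n^3)$ isomorphism classes of connected graphs of bounded degree which, together with all disconnected graphs on $n$ vertices, form a non-evasive property.*

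Theorem A follows by taking $p=6j+1$ and $q=6j+3$. Our property is not monotone, so Karp's conjecture is not decided here.

We first add paths, tripods and some unicyclic graphs to the disconnected graphs. Breadth-first search then saves a query, unless its first vertex has degree three. The remaining failures, counted with signs, are balanced by certain cubic graphs. We join each failure to a rooted cubic graph by a sequence of edge flips. The main work is to arrange that these sequences cause no new failures, whichever vertex the algorithm examines first.

**Notation.** To *flip* a pair of vertices is to change whether it is an edge. The *cube* $[G;F]$ consists of the graphs that agree with $G$ outside the set $F$ of *optional* pairs. A *domino* is a cube with one optional pair, its *direction*. A *pentagon* is a $5$-cycle. A *thread* is a maximal path whose inner vertices have degree two. Throughout, $n$ is as in Theorem B, $k=10^6$, and "bounded" means bounded independently of $n$.

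## 1. Searches and dominoes

### 1.1 A criterion for non-evasiveness

A decision tree that saves a query partitions all graphs into dominoes, cf. [6]. We need a partial converse.

**The search.** Call vertex $1$ the *root*. Query all pairs at the root, and let $N$ be its neighborhood.

- If $|N|\neq3$, the *rest* is the whole graph. Search it breadth-first from the root: once a layer is found, query all pairs between it and the undiscovered vertices. If all layers are singletons and just one vertex is undiscovered, omit the last query.
- If $|N|=3$, the *rest* is the graph obtained by deleting the root and $N$. Search all its components breadth-first, each from its smallest vertex. Do not query the pairs inside $N$, or the *spokes*, which are the pairs between $N$ and the rest.

A vertex at which a breadth-first search begins is a *start*. The *children* of a vertex are its neighbors in the next layer, and two children of one vertex are *siblings*. The graphs that give the same answers form a *cell*. Unqueried pairs are *free*. In particular, all pairs inside a layer are free.

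**Locked sets.** Let $\mathcal L$ be a nonempty set of dominoes in one cell, with set of directions $\Delta$. We call $\mathcal L$ *locked* if its graphs agree outside $\Delta$. If $|N|=3$, we call it *weakly locked* if they agree outside $\Delta\cup\binom N2$; for other cells the two notions coincide. In either case the exempted pairs are *hidden*, and all other edges are *common*.

**Lemma 1.1.** *Let $\mathcal A$ be a family of connected graphs containing the Hamiltonian paths that begin at the root. Suppose that its other members are partitioned into dominoes, each contained in a cell, so that for sets of these dominoes:*

*(a) every locked set has at most two directions;*

*(b) in every weakly locked set, the ends of each direction are joined by a path of common edges.*

*Then membership in $\mathcal A\cup\{\text{disconnected graphs}\}$ can be decided with fewer than $\binom n2$ queries.*

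*Proof.* Run the search. If the last query was omitted, both remaining graphs belong to the family. If otherwise $|N|\ne3$ and some vertex is undiscovered, the graph is disconnected and some pair is free.

In the other cases, call a domino *alive* if it is consistent with the answers so far. Repeatedly query a pair that is not the direction of an alive domino. If $|N|=3$, avoid the pairs inside $N$ until the known edges form a connected spanning graph. By (b), this restriction never blocks the process while a domino is alive. By the first rule, an unqueried pair always remains.

Suppose that at some point no domino is alive. Then only connectivity has to be decided. Either it is known, or a pair inside $N$ is unqueried, and such a pair does not affect connectivity.

Otherwise we reach a locked set whose directions are the only unqueried pairs. There are at most two of them, by (a). Two dominoes with different directions in a square intersect, so there is just one. Its value is irrelevant. ∎

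Condition (b) is automatic when $|N|\neq3$, and for directions that join siblings.

### 1.2 Tripods and necklaces

**Defects.** A *tripod* is a tree with three leaves. A *net* is a triangle with a pendant path, possibly empty, at each corner. Let $\mathcal N$ consist of the paths, tripods and nets on $n$ vertices.

Suppose the root has degree at most two. If the search finds a tripod, flip the pair of children of its center. If it finds a path with the root in its interior, flip the pair of neighbors of the root. This partitions these members of $\mathcal N$, apart from the paths beginning at the root, into dominoes whose direction is determined by the cell.

Suppose the root has degree three. Then the rest consists of three paths, possibly empty, attached to the three vertices of $N$, and $N$ spans at most one edge. The paths are not all equally long, since $3\nmid n-4$. So there is exactly one pair in $N$ whose two paths are both longest or both not longest. We match the tripod with the net containing this pair. The other two nets are *defects*.

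A defect has no automorphism fixing the root other than the identity. There are $\binom{n-2}2(n-1)!/6$ tripods centered at the root. Hence the number of rooted isomorphism classes of defects is the even number
$$M=(n-2)(n-3)/6 .$$

**Necklaces.** A random cubic graph is asymptotically almost surely asymmetric [5] and $3$-connected [13]. It has girth at least $100$ with probability bounded away from zero [4]. So we may fix two cubic graphs with these three properties whose orders differ by $2$.

Subdivide one edge in each. The results are the *beads* $A$ and $B$. The new vertex is the *top* of the bead, and the nonadjacent pair formed by its two neighbors is the *clasp*. A *necklace* is a cycle in which every vertex is joined to the top of its own bead. It is cubic, and its automorphisms are the symmetries of its cyclic word of beads.

Let $L\in\{2p,2q\}$. Exponentially many (in $L$) cyclic words account for exactly $L$ vertices, use both beads, are primitive, and differ from their reversal. Repeating such a word $n/L$ times gives a necklace on $n$ vertices. Its automorphism group acts freely, with $L$ orbits.

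Since $M/2>pq$, we can write $M=2p\alpha+2q\beta$ with integers $0\le\alpha,\beta\le n^2$. We may therefore fix a set of necklaces with exactly $M$ rooted isomorphism classes altogether. Match these classes arbitrarily with the classes of defects.

Defects have $n$ edges, an even number. Necklaces have $3n/2$ edges, an odd number.

## 2. Construction of the property

We join each defect to its rooted necklace by a sequence of flips, called a *track*. The graphs on a track have four named vertices $r,u,v,y$, and the neighbors of $r$ are $u,v,y$. In this section, "rest" and "spoke" refer to $r$ as the root. The vertices $u$ and $y$ are the *hubs*.

A *ladder* is a sequence $G_0,\dots,G_{2m+1}$ of graphs with the same rest, in which $G_i$ arises from $G_{i-1}$ by flipping a spoke, $uv$ or $vy$. No pair is flipped twice. A flip is *odd* or *even* according to $i$. Each of $G_1,\dots,G_{2m}$ will be enlarged to a cube.

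### 2.1 The two ends of a track

**The tripod ladder.** Let $G_0$ be a defect with root $r$ and triangle $ruv$, where $u$ carries a longest path $P=p_1p_2\cdots z$. Let $v'$ be the first vertex of the path at $v$, if there is one.

Two classes of defects *conflict* if their sorted triples of path lengths differ by at most one in each entry. Conflict has bounded degree. So we can give each class $100k$ consecutive multiples of $100$, all bounded and at least $200$, with disjoint sets for conflicting classes. The vertices $p_j$ with these indices are its *working vertices*.

The last $10k$ working vertices $t_1,\dots,t_{10k}$ are the *marks* of $u$. Let $a=p_d$ be the first working vertex and let $c=p_{d+4}$. The *marks* of $y$ are $p_{d+200},p_{d+400},\dots$, as many as needed. Perform the following flips.

1. Add $ut_1,\dots,ut_{10k}$.
2. Join $y$ to $k$ marks.
3. Add $uv'$ and delete $vv'$, if $v'$ exists. Then add $vy,ua,ya,uc,yc$. Between consecutive flips of this step, join $y$ to one more mark.

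The cubes are
$$\text{(I)}\quad [G_i;\ rv,\ p_1t_1,\ uz]\quad(i\le10k),\qquad\qquad \text{(II)}\quad[G_i;\ b_1,b_2,b_3,\ uz]\quad(i>10k),$$
where $b_1,b_2,b_3$ divide the last six marks of $u$ into consecutive pairs.

**The necklace ladder.** Let $G_0$ be one of our necklaces with root $r$, and name the neighbors of $r$ arbitrarily. The rest $R$ has six vertices of degree two, which are far apart. The spokes divide them into three pairs, and this division determines the rooted necklace. Hence at most $15$ classes have rest $R$. Also $|\operatorname{Aut}R|\le 6!$, because no nontrivial automorphism of a necklace fixes a vertex.

Here the *marks* are vertices of the long cycle, at distance at least $100$ from each other and from $r$. Choose two more vertices $a,c$ of that cycle, at distance four from each other and at least $100$ from $r$ and the marks. Perform the following flips.

1. Add $ut_1,yt_2,ut_3$. These three marks lie about one third of the way around the cycle from $r$, in an orientation fixed for each necklace. Choose them invariantly under rotations, and so that distinct roots within distance two use disjoint triples.
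2. Add $2k+1$ further spokes to marks, alternating between the hubs.
3. Join $u$ to one vertex in each component of $R$ without marks, at distance at least five from the vertices of degree two. Delete the two spokes at $v$. Add $uv,vy,ua,ya,uc,yc$. Between consecutive flips of this step, join $u$ to one more mark.

By step 1, the edge $ut_1$ is not among the first three flips for any other root of the same necklace. Choose the vertices that receive spokes in steps 2 and 3 in distinct orbits of $\operatorname{Aut}R$. These orbits should also avoid all other vertices used by the at most $15$ ladders with rest $R$. This can be done greedily, starting with the components without marks, which are large because of the girth.

The cubes are
$$\text{(III)}\quad[G_i;\ F_i].$$
Here $F_1=F_2$ consists of the clasps of $100$ beads $A$, and $F_3=F_4=\cdots$ of the clasps of $100$ beads $B$. These beads are chosen far from $r$ and from all flips.

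Inspection of the two ladders gives:

> $(*)$ In a graph of type I, II or III, the hubs have at most one common neighbor in the rest. Every pentagon passes through a hub joined to at least $k$ marks.

### 2.2 Joining the ends

Both ladders end in a graph in which $r$ and $v$ are adjacent and have no other neighbors than $u$ and $y$. We keep this configuration and change the rest, one edge at a time.

**Moves.** A *move* flips a pair $ac$ of the rest. We allow three kinds, named after the number of common neighbors of the hubs in the rest. Degrees in this list are taken in the rest, without the edge $ac$.

- *Kind 2.* Both $a$ and $c$ have degree at least two, and both are joined to both hubs.
- *Kind 1.* The vertex $a$ is isolated and joined to one hub. The vertex $c$ has degree two and is joined to both hubs.
- *Kind 0.* The vertex $a$ has degree one, $c$ has degree four, and neither has a spoke. The neighbor of $a$, and one neighbor of $c$ on $P$, are each joined to one hub.

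The spokes that must be added for a move are its *pointers*. The other spokes are of two sorts. The *resting* spokes are initially those at the end of the tripod ladder, except the four at $a$ and $c$. In addition, $u$ may be joined to any of three unused working vertices, called *spare* vertices.

Between consecutive moves we insert an *inner ladder*. It flips the spokes in which the two moves differ, removing old pointers before adding new ones. The graphs strictly inside these ladders, and the moves, give the cubes
$$\text{(IV)}\quad[G_i;\ rv,\ uy],\qquad\qquad\text{(V)}\quad[G;\ rv,\ ac].$$

**Removing leaves.** The first move adds $p_dp_{d+4}$ and creates a pentagon. Choose eight unused working vertices, each lying between two consecutive marks of $y$, and call them *partners*. By moves of kind 2, add one chord at every mark and spare vertex, and two chords at each of six partners. Each chord leads to a different unused working vertex.

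Next, join each isolated vertex to its own partner without chords, by a move of kind 1. Finally, join each leaf to its own partner with chords, by a move of kind 0. On each path we treat the end without a spoke first. The resting spoke of a leaf is dropped permanently when its turn comes.

Call the resulting rest $X$. It is connected and triangle-free, with minimum degree two. We record:

> $(**)$ In the cube of any move, neither $a$ nor $c$ has degree three. In kind 1, no vertex of the rest that is adjacent to a hub has degree three. In kind 0, the only possible exceptions are the two designated neighbors of $a$ and $c$, and these have no neighbor of degree three. Degrees here are taken in the whole graph.

**A scaffold.** Let $X'$ be the rest of the necklace ladder with its pair $ac$ added, so that $X'$ also contains a pentagon. We use the switching argument of Sauer and Spencer [11] in the following form.

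**Lemma 2.1.** *Let two graphs of bounded degree have the same, sufficiently large, order. Any bijection between bounded sets of their vertices that maps no edge to an edge extends to a full bijection with this property.*

*Proof.* Take an extension with fewest coincident edges. A coincident edge has an end $x$ whose image is not prescribed. Exchanging the images of $x$ and $x'$ removes all coincidences at $x$ and creates none, for all but boundedly many $x'$. ∎

Let $Y$ consist of the vertices of $X$ within a large bounded distance of the working vertices. Choose this distance much larger than the diameter of the set of working vertices in $P$, and so that no thread has exactly one vertex outside $Y$. Let $Y'$ consist of the vertices of degree two and the pentagon of $X'$, their neighbors, and the vertices carrying spokes at the end of the necklace ladder.

Apply Lemma 2.1 to powers of $X$ and $X'$, after prescribing the bijection near $Y$ and $Y'$ at mutually distant places. This identifies the two vertex sets so that:

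- $X$ and $X'$ are edge-disjoint, and their union is triangle-free;
- $Y$ and $Y'$ are disjoint, and all $X'$-edges at $Y$ and all $X$-edges at $Y'$ lead to the set $Z$ of remaining vertices;
- each vertex of $Z$ has at most one neighbor in $Y\cup Y'$.

By Lemma 2.1 again, order $Z=\{x_1,x_2,\dots\}$ so that vertices whose indices differ by at most six have distance more than ten in $X\cup X'$. The *scaffold* $Q$ has the edges
$$x_1x_2,\ x_2x_3,\ x_1x_3,\ x_3x_4,\ x_2x_4,\ \dots$$
of the square of this path, followed by two *tags* $x_ix_{i+3}$ and $x_jx_{j+3}$. Here $10\le i\le j-10$ and $i+j\le|Z|-10$. There are about $n^2/4>M$ such pairs $(i,j)$, and we give each track its own. Thus $Q$ is asymmetric and determines the track. Every triangle of $X\cup X'\cup Q$ lies in $Q$.

All remaining moves are of kind 2. Starting from $X$:

1. add the edges of $Q$ in order;
2. add the edges of $X'$, ending with one inside $Z$;
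3. delete the edges of $X$;
4. delete the edges of $Q$ in reverse order;
5. delete the edge that was added to form $X'$.

In the inner ladder with rest $X\cup Q$, add the final spokes of the necklace ladder, other than its four pointers, as resting spokes. In the next ladder, drop the old resting spokes. The track is completed by the necklace ladder, traversed backwards.

**Parity.** The first and last moves use no spare spokes. For every other move, we choose the spare spokes so that the ladder leading to it has an odd number of flips. This is possible because some spare vertex differs from $a$ and $c$. The ladder leading to the last move then has an odd number of flips as well, since the edge numbers of a defect and a necklace have different parity.

### 2.3 Recognizing the graphs

Let $R$ be the rest of an inner ladder. Call a vertex of $R$ *active* if some inner ladder with an isomorphic rest flips a spoke at a corresponding vertex. To *name* the vertices of a relabeled graph is to determine its isomorphism with the graph we constructed.

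**Lemma 2.2.** *The rest $R$ of an inner ladder has the following properties.*

1. *Its degrees are at most $20$. Vertices that are spare or carry resting spokes have mutual distance at least three. Some pentagon is at distance at least two from all of them and has no edge in a triangle.*
2. *Every component has a spoke that the ladder does not flip.*
3. *The graph $R$ and the spokes at its inactive vertices determine the track, the ladder and the names of all vertices.*

*Proof.* The first two statements follow from the construction. For the third, we distinguish three stages. They can be told apart by the presence of a complete scaffold and by the number of edges outside triangles.

*Before $Q$ is complete.* Deleting all edges in triangles leaves at most two edges of $Q$. These are recognized because they join vertices of degree at least three far from the working vertices. Delete them too. The chords are now the edges with both ends of degree at least three.

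At a partner, the two threads along $P$ end after exactly $100$ steps in a vertex of degree three. A thread created by a move of kind 0 or 1 does not. So we recover the original paths and the index $d$. These determine the track, and they name the component containing $P$. The marks now name the hubs. Any remaining path components are named by the spokes at their ends, which are inactive. In particular, $X$ is asymmetric.

*While $Q$ is complete.* The triangles give $Q$, hence the track and the names of $Z$. The edges inside $Z$ and the total number of edges determine the ladder. It remains to see that $R$ is asymmetric, since the inactive marks then name the hubs.

An automorphism fixes every vertex that has a neighbor in $Z$. If $R\supseteq X$, it can therefore move only vertices of $Y$ without such a neighbor. It is then an automorphism of $X$, hence trivial. If $R\supseteq X'$, every vertex of $Y\cup Y'$ either has a neighbor in $Z$, or is the only neighbor in $Y\cup Y'$ of a vertex that has one.

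*While $Q$ is being deleted.* Delete the edges in triangles. Then delete the edges outside pentagons that have both ends of degree at least four. This recovers $X'$. The six vertices of degree two are inactive. Two are joined to one hub, two to the other, and two to neither. This division determines the rooted necklace, hence the track and all names. ∎

**Lemma 2.3.** *Distinct labeled copies of our cubes are disjoint, and contain no necklace and no member of $\mathcal N$.*

*Proof.* A graph of type IV or V has a pentagon avoiding the hubs, or two common neighbors of the hubs in the rest. By $(*)$ it has no other type. Its hubs are recognized by their degrees, and $r,v$ are their common neighbors without further neighbors in the rest. Lemma 2.2 and the spokes now determine the cube. For the outer ends of the first and last moves, first add the edge between the two common neighbors.

Type III is distinguished from types I and II by the number of edges. Delete the clasps. For $i=1$, the edge $ut_1$ is the only one with two ends of degree four, and it determines the root by our choice. For $i\ge2$, the degrees reveal the hubs and the flips performed, and hence the rooted necklace.

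In type II, $u$ has the largest degree. In type I, $u$ is the only vertex of the largest block with two neighbors outside that block. Only type II has a vertex of degree three not adjacent to $u$. From $u$ we read off $P$, the marks and the other paths. In type I this leaves two choices for $r$. If both give defects, these conflict or are isomorphic. So the positions of the marks determine the cube.

Finally, every graph in a cube has a vertex of degree at least four. ∎

The proof also names all vertices, up to an automorphism that exchanges $r$ and $v$ and preserves the cube.

Let $\mathcal A$ consist of $\mathcal N$, the chosen necklaces and all graphs in the cubes, with all their relabelings. All these graphs are connected and have bounded degree. There are $O(n^2)$ tracks with $O(n)$ cubes of bounded size each, so $\mathcal A$ has $O(n^3)$ isomorphism classes.

## 3. Proof of non-evasiveness

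It remains to verify the hypotheses of Lemma 1.1. From now on, "rest" and "spoke" refer again to the root of the search, which may be any vertex.

### 3.1 The dominoes

**Central dominoes.** Suppose the root has degree three and can be named $r$. For every ladder we take the *main* dominoes $\{G_{2i},G_{2i+1}\}$ and the *side* dominoes $\{G_{2i-1}+F,\ G_{2i}+F\}$. Here $F$ is

- $\{uz\}$ for a tripod ladder,
- any nonempty subset of $F_{2i}$ for a necklace ladder,
- $\{uy\}$ for an inner ladder.

These dominoes, and those of Section 1.2 whose root has degree three, are *central*. They cover the defects and the necklaces. They also cover all graphs in cubes whose root is $r$ and has degree three, except those of types I and II containing $p_1t_1$ or some $b_i$. Their directions are spokes or lie inside $N$.

**The other dominoes.** We have already matched the other members of $\mathcal N$. For each remaining graph in a cube we now specify a free optional pair. It depends only on the cube and the cell, so by Lemma 2.3 this completes the partition.

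*Type I.* Every vertex of degree three is adjacent to $u$. For such a root take $uz$. For any other root take $rv$ if the root lies on $P$, and $p_1t_1$ otherwise. In these last two cases both ends are children of $u$.

*Type II.* If the root has degree three and is adjacent to $u$, take $uz$. Otherwise take the first $b_i$ whose ends are children of $u$. One exists: a mark of $u$ can fail to be its child only if it is one of the two marks nearest to the start along $P$, or is joined to one of these by some $b_i$.

*Type III.* Take the first optional clasp whose ends are children of its top. One exists, because fewer than $50$ of the $100$ beads contain a start or are touched by the deletion of the root and $N$.

*Types IV and V.* A root of degree three is not a hub, and is not adjacent to both hubs. So $r$, $v$ and at least one hub lie in the rest. If neither $r$ nor $v$ is a start, they are siblings, and we take $rv$. Otherwise, say $r$ is a start.

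In type IV take $uy$, which is a spoke or lies in the first layer. In type V take $ac$. If the root has degree three, it is neither $a$ nor $c$ by $(**)$, and $ac$ is free whenever it meets $N$. In all other cases, $a$ and $c$ both lie in the second layer for kinds 2 and 1, and both in the third layer for kind 0. For kinds 1 and 0 this uses $(**)$, which ensures that the paths from $r$ to $a$ and $c$ lie in the rest.

Thus a non-central direction is one of the following:

- **(S)** a pair of siblings;
- **(Z)** a spoke ending at a leaf of the rest, at the tip of a thread of length at least $n/4$;
- **(T)** a pair $uy$ or $ac$ whose ends lie in $N$ or in the first three layers of a start adjacent to a hub.

### 3.2 Locked sets

Let $\mathcal L$ be weakly locked. We prove (b), and we prove (a) when $\mathcal L$ is locked.

**Lemma 3.1.** *Let $w$ be a hub joined to at least $k$ marks in some graph of $\mathcal L$. Suppose that $w$ lies in the rest, or that $\mathcal L$ has no central domino. Then fewer than $k/10$ of the edges from $w$ to its marks are hidden.*

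*Proof.* Marks are pairwise nonadjacent, the hubs have at most $30$ other neighbors, and all other degrees are at most $22$. So fewer than $10^3$ marks are adjacent to both hubs or to another neighbor of a hub. These account for all directions (S). Central directions and directions (Z) hide at most $20$ further edges.

A direction (T) requires a start adjacent to a vertex with almost $k$ children. That vertex is a hub in every graph of $\mathcal L$, so there are at most two such starts. Apart from the marks already counted and those in $N$, such a direction can only involve a mark joined to one of these starts by a path of length at most three avoiding the hubs. There are fewer than $3\cdot10^4$ such marks. ∎

**Case 1: $\mathcal L$ contains a non-central domino of type IV or V.**

One of its hubs lies in the rest. Central dominoes have no vertex of large degree in the rest, so by Lemma 3.1 there are none in $\mathcal L$. By Lemma 3.1 again, all graphs of $\mathcal L$ have the same two hubs, both of large degree.

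We claim that $\mathcal L$ has no graph $E$ of type II or III. Suppose it has one. Then it has no move of kind 0 or 1, since the chords and the edge count of such a move are incompatible with $E$.

Take a graph of type IV or V in $\mathcal L$, and a pentagon as in Lemma 2.2(1). In the first or last move, the edge $ac$ of this pentagon may be missing. A hidden edge of the pentagon is not a clasp and does not lie inside $N$, as it is in no triangle without a hub. So its ends are adjacent to a hub, and they are the two vertices carrying pointers. Thus at most one edge $xx'$ of the pentagon is hidden or missing. By $(*)$ for $E$, exactly one is.

This edge is not some $b_i$, because the ends of $b_i$ are not joined by a path of length four avoiding the hubs. So it is the pair of a move of kind 2, in which $x$ and $x'$ are joined to both hubs. None of these four edges lies inside $N$, by Lemma 2.2(1). They are therefore common, contradicting $(*)$ for $E$. This proves the claim.

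Now the only direction at a hub is $uy$. If $|N|=3$ and a hub lies in $N$, its edge to $r$ is common. This gives (b), since each direction (T) has its ends in $N$ or in the component of the rest containing $r$. Otherwise, all edges at hubs except $uy$ are common, and the same holds for all other edges outside $\binom N2$ with exactly one end adjacent to a hub. These edges and the edges at the root again give (b).

Let $\mathcal L$ be locked. By Lemma 2.2(1), each common neighbor of the hubs other than $r,v$ has a neighbor not adjacent to a hub. So $\{r,v\}$ is the same throughout $\mathcal L$. If neither is a start, the only direction is $rv$. Otherwise we show that at most one direction $ac$ occurs besides $uy$. All moves in $\mathcal L$ have the same kind, and in kind 2 the pair $ac$ is determined.

In kind 1, each direction $ac$ joins the third common neighbor of the hubs to another neighbor of a hub. In kind 0, let $W$ be the set of vertices at distance two from the hubs. Each direction $ac$ then lies inside $W$, at a vertex with at least four edges leaving $W$. By construction, a move has no edge of the respective form other than its own $ac$. So the graph of common edges belongs to every cube of type V that occurs in $\mathcal L$. By Lemma 2.3 there is only one such cube.

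**Case 2: Case 1 does not apply, and $\mathcal L$ contains a central domino of an inner ladder.**

All directions inside the rest are of the form (S), so the pentagon of Lemma 2.2 is common. By $(*)$ and Lemma 3.1, all dominoes of $\mathcal L$ are central and belong to inner ladders. So the whole rest is common. By Lemma 2.2(3), they belong to one labeled copy of one ladder, and Lemma 2.2(2) gives (b).

If $\mathcal L$ is locked, its graphs agree on $uy$. Its dominoes are then all main or all side. Any two of them would differ in a flip that is not a direction, so there is only one.

In the remaining cases, each graph has either $3n/2+O(1)$ or $n+O(1)$ edges, and only boundedly many of its edges are hidden. So $\mathcal L$ lies entirely at the necklace ends of tracks, or entirely at the tripod ends together with $\mathcal N$. Both cases use the following observation.

**Lemma 3.2.** *Suppose $\mathcal L$ consists of central dominoes of tripod or necklace ladders, either all main or all side. Suppose none contains $G_0$ and, for necklace ladders, none is built only from $G_1,G_2,G_3$. Then (a) and (b) hold.*

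*Proof.* The even flips join hubs to marks. Apart from $t_2$ in a necklace ladder, no isomorphism of rests takes such a mark to a vertex used by another flip.

For main dominoes, these spokes are therefore not hidden. They determine the ladder and the position in it. So all directions are images of one flip. If that flip lies inside $N$, the marks name the hubs and determine it. If it is $uv'$ or $vv'$ in a tripod ladder, the marks name the hubs, and the other of these two spokes names $v'$. If it deletes a spoke at $v$ in a necklace ladder, the spokes of the hubs name all vertices.

In all other cases, the spokes at the vertices of degree two (for necklaces), or at the ends of the paths and at earlier marks (for tripods), are common. They determine the flip, except that $v$ and $y$ may be exchanged when $y$ receives its first mark.

For side dominoes, all spokes except the even flips are common. They determine the ladder and the relevant names. They also determine the position, up to one flip inside $N$.

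In each case there are at most two directions, and deleting them leaves the graph connected. ∎

**Case 3: necklace ends.**

Suppose first that no domino is central. All directions are then clasps, so (b) holds. If such a pair is an edge of some graph in $\mathcal L$, it is optional there. Indeed, all other triangles contain a hub with at least $k$ marks, which Lemma 3.1 excludes. So the graph of common edges lies in every cube that occurs. Hence there is one cube and one direction.

Suppose now that some domino is central. Apart from clasps, its rest has maximum degree three. Consider a non-central domino. Each of the edges $ut_1,yt_2$ that it contains must have an end in $N$, since otherwise one end would have at least four common edges in the rest, none of them a clasp. Both edges can meet $N$ only if the root can be named $r$. So the domino lies in the cube of $G_1$, and $ut_1$ is its only spoke at a vertex of degree at least three in the rest. In particular, no clasp of a bead $B$ is hidden.

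If such a clasp is present, Lemma 3.2 applies. Otherwise the fourth flip of a ladder is never hidden. If some central domino contains it, then all do. Their second flip is then common too. This excludes non-central dominoes, and Lemma 3.2 applies again.

Finally, suppose that all central dominoes are built from $G_0,\dots,G_3$. The spokes at the six vertices of degree two are then common. So all graphs of $\mathcal L$ arise from the same labeled necklace, and the central directions are among the first three flips for its root. The first flip for any other root is none of these, so there is no non-central domino. Hence the clasps are not hidden. The dominoes are all main or all side, and the second flip separates the two main ones. So $\mathcal L$ is a single domino.

**Case 4: tripod ends and $\mathcal N$, without central dominoes.**

*Suppose type II occurs.* By Lemma 3.1, $u$ is the same vertex throughout $\mathcal L$, namely the one with more than $9k$ common edges. If $|N|=3$ and $u\in N$, all directions are of the form (Z). The common edges show $P$ and its marks, and so determine $z$. The single direction $uz$ satisfies (b).

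Otherwise all directions lie inside the neighborhood of $u$. The first mark of $y$ then has degree three throughout $\mathcal L$, which excludes type I. The common edges determine the last six marks, and the cell determines the direction.

*Suppose type II does not occur and $|N|\ne3$.* Let $K$ be the graph of edges that do not join siblings. It is the same throughout $\mathcal L$. It is a tree for $\mathcal N$ and contains a cycle for type I. For $\mathcal N$ there is one direction, so assume type I.

If a domino has direction $p_1t_1$, then $u$ is the vertex nearest to the root that lies on a cycle of $K$. This determines $P$, $p_1$ and $t_1$. If a domino has direction $rv$, then $r,v$ are the only two siblings that both begin pendant paths of $K$. So there are at most two directions.

*Suppose type II does not occur and $|N|=3$.* All directions are of the form (Z), and the rest is common. The root is $r$, $v$, a mark or $p_1$. It is a mark or $p_1$ exactly if the rest has a component $C$, of order between $50$ and $n/4$, with spokes from two vertices of $N$. The spokes at $C$ are common.

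- If there is no such $C$, the common spoke $ut_1$ determines $u$ and $z$.
- If $|C|\equiv97\pmod{100}$, the root is $p_1$, and $u$ is the vertex of $N$ without a spoke to $C$. The spokes of the other two vertices determine $z$.
- If $|C|\equiv98\pmod{100}$, the root is a mark. The vertex of $N$ without a spoke to $C$ is the next vertex of $P$. Its spoke is common and determines $z$, and there are two choices for $u$.

In each case (a) and (b) hold.

**Case 5: tripod ends and $\mathcal N$, with a central domino.**

By Lemma 3.1, no direction $b_i$ occurs. So the rest is common, and it is a union of at most three paths. This excludes non-central dominoes of type II, and those of type I with root $r$. Every direction that is a spoke ends at an end of a path, or at a vertex used by a tripod ladder with this rest. The vertices of the latter sort that are interior to a path are pairwise nonadjacent, and far from its ends.

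Consider a domino of type I whose root is a mark or $p_1$. It contains $rv$, for otherwise the rest would have four components. So $r$ is an interior vertex of a path, with neighbor $v$. At least one of the spokes $ur,uv$ therefore ends at an interior vertex that no ladder with this rest uses. This spoke is common, but it is absent from central dominoes, a contradiction.

Consider a domino of type I with root $v$. Its rest differs from the rest of its defect by moving one vertex from one path to another. If the two rests are isomorphic, an automorphism exchanges $r$ and $v$, so the root can be named $r$. Otherwise its defect conflicts with those that have the given rest, and the spoke $ut_1$ gives the same contradiction.

Hence all dominoes are central. The spokes at the ends of longest paths are then common, and they show whether $uz$ is present. If it is, Lemma 3.2 applies. If not, the second flip of a ladder is not hidden, and Lemma 3.2 applies if it is present.

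In the remaining situation, the spokes at the ends of all paths are common, which gives (b). So $\mathcal L$ consists of at most three dominoes: that of one tripod, and those of its two defects. They differ on the two pairs inside $N$ that are not directions. A locked set therefore contains only one of them.

This verifies (a) and (b) in all cases. Theorem B now follows from Lemma 1.1. ∎

**Problem 3.3.** Does the conclusion of Theorem A hold for all sufficiently large $n$? Does it hold for some prime $n$, where monotone properties are known to be evasive?
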